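\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cutv}{\operatorname{cut}_{\mathrm v}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The cut-tree of large Galton--Watson trees\\ in the Gromov--Hausdorff--Prokhorov topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin and Miermont proved that the rescaled cut-tree of a critical Galton--Watson tree with finite variance, conditioned to have $n$ vertices, converges to a Brownian continuum random tree (CRT) in the Gromov--Prokhorov sense. They left open whether a convergence of Gromov--Hausdorff type holds. We show that it fails in general, and that it holds if and only if the offspring law satisfies $\nu([k,\infty))=o((k\log k)^{-2})$. We also find all the Gromov--Hausdorff--Prokhorov limits at scale $\sqrt n$: they are Brownian CRTs carrying a Poisson family of massless segments. These results come from an estimate for uniform trees with an arbitrary degree sequence $d$, whose cut-tree has height $\|d\|_\infty\log(n/\|d\|_2)+O_\P(\|d\|_2)$. Finally, we show that Dieuleveut's limit theorems for the vertex-cut-tree hold in the Gromov--Hausdorff--Prokhorov sense with no further assumption.
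\end{abstract}

\section{Introduction and main results}

\subsection{Motivations}

The study of random cuts in trees began with Meir and Moon \cite{MM}. Let $\T_n$ be a Galton--Watson tree with critical offspring law $\nu$ of variance $\sigma^2\in(0,\infty)$, conditioned to have $n$ vertices. Janson \cite{Ja} showed that the number of cuts needed to isolate its root, divided by $\sigma\sqrt n$, is asymptotically Rayleigh. Bertoin and Miermont \cite{BM} considered the genealogy $\cut(\T_n)$ of all the components created by the cuts, and proved that
\begin{equation}\label{eq:BM}
\Bigl(\frac{\sigma}{\sqrt n}\T_n,\ \frac1{\sigma\sqrt n}\cut(\T_n)\Bigr)\Longrightarrow\bigl(\bT,\cut(\bT)\bigr)
\end{equation}
in the Gromov--Prokhorov (GP) sense, where $\bT$ and $\cut(\bT)$ are two Brownian CRTs.

The GP topology only sees typical points. It gives no control, for instance, on the height of the cut-tree, which is the number of cuts needed to isolate the most resistant vertex. The question of convergence in the Gromov--Hausdorff (GH) or Gromov--Hausdorff--Prokhorov (GHP) topology was raised in \cite[Section 1.5]{BM}, and again by Dieuleveut \cite{Di} for a variant in which vertices are cut.

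Positive answers are known for models with a special structure. For Cayley trees, Bertoin \cite{Be} observed that the cut-tree is a Markov branching tree, so that the results of Haas and Miermont \cite{HM} apply. Broutin and Wang \cite{BW} treated $\mathbf p$-trees. The closest work is that of He and Winkel \cite{HW}. They obtained GHP convergence for a vertex-cut-tree of Galton--Watson trees conditioned on their number of \emph{leaves}, again through a Markov branching property, and they note that the problems of \cite{BM} and \cite{Di} remain open.

Our purpose is to solve both problems. For \eqref{eq:BM} the answer depends on $\nu$, for the following heuristic reason. Remove each edge at rate $1$, and consider a vertex with $D$ children. At a time $t$ with $n^{-1/2}\ll t\ll1$, its component is made of about $D$ subcritical trees of mean size $1/t$. This component is therefore cut about $D\int_{n^{-1/2}}^1\mathrm dt/t=\frac12D\log n$ times during this period. Finite variance forces $D=o(\sqrt n)$, but not $D\log n=o(\sqrt n)$. A large degree can thus produce a long branch of negligible mass in the cut-tree. We shall prove that there is no other obstruction.

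The rest of this Introduction defines the objects and states the results. Section~\ref{sec:prelim} gathers preliminary results, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{T1}--\ref{T3}. Section~\ref{sec:explo} is devoted to an exploration of the cut forest, which yields the main technical lemma as well as Theorem~\ref{T4}.

\subsection{Cut-trees of finite trees}

Let $T$ be a rooted plane tree with $n\ge2$ vertices. As in \cite{BM}, we plant it by adding an edge below the root, so that every vertex $v$ has an edge $e_v$ just below it. The $n$ edges are removed at independent standard exponential times. A \emph{block} is a nonempty set of edges which, at some time, is the edge set of a connected component.

The internal nodes of $\cut(T)$ are the blocks, its root is the set of all edges, and its leaves are the $n$ edges. When an edge $e$ is removed from a block $b$, we join $b$ to the leaf $e$ and to the blocks (at most two) into which $b\setminus\{e\}$ falls. We view $\cut(T)$ as a rooted real tree with edges of unit length, carrying the uniform probability measure on its leaves, and we write $\hgt$ for its height. Every block is adjacent to a leaf, so keeping only the root and the leaves, as in \cite{BM}, does not affect scaling limits.

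By the \emph{degree} of a vertex we mean its number of children. A \emph{degree sequence} is a sequence of integers $d_1\ge\dots\ge d_n\ge0$ with sum $n-1$. We set
\[
\Delta=d_1,\qquad B=\Bigl(\sum_i d_i^2\Bigr)^{1/2},\qquad L=\log(n/B),
\]
and note that $\Delta\le B$ and $\sqrt{n-1}\le B\le n-1$. The \emph{uniform tree with degree sequence $d$} is chosen uniformly among the plane trees on $\{1,\dots,n\}$ in which vertex $i$ has degree $d_i$ for all $i$. If we label the vertices of a conditioned Galton--Watson tree by decreasing degree, breaking ties at random, then it is a uniform tree given its degree sequence. For Galton--Watson trees, $n$ is always restricted to the sizes that have positive probability.

\subsection{The Brownian cut-tree and its hairs}\label{sec:hairs}

Let $\bT$ be the Brownian CRT, coded by twice the normalized excursion, with mass measure $\mu$. Following Aldous and Pitman \cite{AP}, cut its skeleton at unit rate per unit length. Write $\tau(x,y)$ for the time at which $x$ and $y$ are separated, with $\tau(x,x)=\infty$, and $\mu_x(s)$ for the mass of the component of $x$ at time $s$. Let $x_1,x_2,\dots$ be i.i.d.\ with law $\mu$, and set
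\[
g(i,j)=\int_0^{\tau(x_i,x_j)}\mu_{x_i}(s)\dd s .
\]
By \cite[Section 1.4 and Lemma 4]{BM}, the $x_i$ can be seen as an i.i.d.\ sample from another Brownian CRT, denoted by $\cut(\bT)$, in which $x_i$ has height $g(i,i)$ and the branch point of $x_i$ and $x_j$ has height $g(i,j)$.

Given a nonincreasing sequence $h=(h_i)$ tending to $0$, glue a segment of length $h_i$ at the point $x_{2i-1}$ of $\cut(\bT)$, for every $i$. We call these segments \emph{hairs} and give them no mass. This defines a compact measured real tree $\cut_h(\bT)$. Now let $\Lambda$ be a measure on $(0,\infty)$ with $\Lambda((x,\infty))<\infty$ for all $x>0$. We write $\cut_\Lambda(\bT)$ for the same tree when $h$ is the ranked sequence of the atoms of an independent Poisson measure with intensity $\Lambda$, completed by zeros if needed.

\subsection{Main results}

In the first two theorems, $\nu$ is critical with variance $\sigma^2\in(0,\infty)$.

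\begin{theorem}\label{T1}
The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $\nu([k,\infty))=o\bigl((k\log k)^{-2}\bigr)$ as $k\to\infty$.
\item[(ii)] The joint convergence \eqref{eq:BM} holds with the GHP topology on both coordinates.
\item[(iii)] $(\sigma\sqrt n)^{-1}\cut(\T_n)$ converges in distribution to a Brownian CRT for the GH topology.
\end{enumerate}
\end{theorem}

To describe what happens otherwise, define measures $\Lambda_n$ on $(0,\infty)$ by
\[
\Lambda_n((x,\infty))=n\,\nu\Bigl(\Bigl(\frac{2\sigma x\sqrt n}{\log n},\infty\Bigr)\Bigr),\qquad x>0.
\]
We write $\Lambda_n\to\Lambda$ if $\Lambda$ is as in Section~\ref{sec:hairs} and $\Lambda_n((x,\infty))\to\Lambda((x,\infty))$ whenever $x$ is not an atom of $\Lambda$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] If $\Lambda_n\to\Lambda$ along some sequence of integers, then along this sequence
\[
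\Bigl(\frac{\sigma}{\sqrt n}\T_n,\ \frac1{\sigma\sqrt n}\cut(\T_n)\Bigr)\Longrightarrow\bigl(\bT,\cut_\Lambda(\bT)\bigr)
\]
with the GHP topology on both coordinates.
\item[(ii)] Every sequence along which $n^{-1/2}\cut(\T_n)$ is tight for the GH topology has a subsequence along which $\Lambda_n$ converges.
\end{enumerate}
\end{theorem}

The next result holds at every scale and makes no assumption on the degrees. By conditioning, it applies to conditioned Galton--Watson trees with any offspring law. Let $\Star(T)$ be the real tree formed by $n$ segments of lengths $d_1L,\dots,d_nL$ glued at a common root.

\begin{theorem}\label{T3}
For every $\eps>0$ there is $K<\infty$ with the following property. For every $n\ge2$ and every degree sequence, the uniform tree $T$ satisfies, with probability at least $1-\eps$,
\[
\bigl|\hgt(\cut(T))-\Delta L\bigr|\le KB
\quad\text{and}\quad
d_{\rm GH}\bigl(\cut(T),\Star(T)\bigr)\le K\bigl(B+\Delta\log(2+L)\bigr).
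\]
\end{theorem}

\begin{corollary}\label{C}
Let $\nu$ be critical and let $\Delta_n$ be the largest degree in $\T_n$. If $0<\sigma^2<\infty$, then
\[
\hgt(\cut(\T_n))=\tfrac12\Delta_n\log n+O_\P(\sqrt n).
\]
If $\nu([k,\infty))$ is regularly varying with index $-\alpha$, where $1<\alpha<2$, then in probability
\[
\frac{\hgt(\cut(\T_n))}{\Delta_n\log n}\to1-\frac1\alpha
\quad\text{and}\quad
\frac{d_{\rm GH}(\cut(\T_n),\Star(\T_n))}{\Delta_n\log n}\to0 .
\]
\end{corollary}

We turn to the \emph{vertex-cut-tree} $\cutv(T)$ of \cite{Di}. Here the tree is not planted. Each vertex is hit at a rate equal to its degree, and then loses all the edges to its children. The block that is hit is joined to the resulting blocks and to one leaf for each removed edge.

Let $\nu$ be critical and in the domain of attraction of a stable law of index $\alpha\in(1,2]$, with norming sequence $a_n$; we take $a_n=\sqrt n$ when $0<\sigma^2<\infty$. For aperiodic $\nu$, Dieuleveut \cite[Theorems 1.3 and 1.4]{Di} proved two joint GP convergences. (She conditions on the number of edges, which only shifts $n$ by one.) If the variance is finite, then
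\[
\Bigl(\frac\sigma{\sqrt n}\T_n,\ \frac{\sigma+1/\sigma}{\sqrt n}\cutv(\T_n)\Bigr)\Longrightarrow(\bT,\cut(\bT)).
\]
If $\alpha<2$ and $\sup_{r\ge1} r^2\nu(r)/\sum_{k>r}k\nu(k)<\infty$, then $\bigl(\frac{a_n}n\T_n,\frac{a_n}n\cutv(\T_n)\bigr)$ converges to a pair of $\alpha$-stable trees.

\begin{theorem}\label{T4}
Let $\nu$ be critical and in the domain of attraction of a stable law of index $\alpha\in(1,2]$. If $\frac{a_n}n\cutv(\T_n)$ converges in distribution for the GP topology to a compact real tree whose measure has full support, then it converges for the GHP topology. Moreover, both joint convergences of \cite{Di} hold with the GHP topology on each coordinate.
\end{theorem}

We end with two remarks. First, all the regimes above occur. Suppose that $\nu(k)\sim\kappa k^{-3}(\log k)^{-q}$ with $q>1$, so that the variance is finite. For $q>2$, \eqref{eq:BM} holds in the GHP sense. For $q=2$, the GHP limit is $\cut_\Lambda(\bT)$ with $\Lambda((x,\infty))=\kappa/(2\sigma^2x^2)$. For $q<2$, $\hgt(\cut(\T_n))/\sqrt n\to\infty$ in probability.

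Second, Theorem~\ref{T4} only strengthens the topology. We do not remove the assumptions under which the GP convergences of \cite{Di} are known.

\section{Some preliminary results}\label{sec:prelim}

The letter $c$ denotes universal constants, which may change from line to line. Constants that depend on $\nu$ are written $c_\nu$ or $c'_\nu$.

\subsection{Counting cuts}

The \emph{clusters} at time $t$ are the vertex sets of the components of $T$ at that time. Let $C_v(t)$ be the cluster of $v$. Write $\Delta(C)$ for the largest degree, in $T$, of a vertex of $C$, and set $\Delta_v(t)=\Delta(C_v(t))$. The number $m_v(t)$ of edges in the component of $v$ is $|C_v(t)|-1$ or $|C_v(t)|$. Let $N_v(t,t')$ be the number of cuts in this component during $(t,t']$, and set
\[
N_v(t)=N_v(t,\infty),\qquad A_v(t,t')=\int_t^{t'}m_v(r)\dd r .
\]

The blocks of the successive components of $v$ form a path in $\cut(T)$, which we call the \emph{line} of $v$. It starts at the root and ends at the leaf $v^*$, the last edge incident to $v$ to be removed. Let $p_v(t)$ be its point at height $N_v(0,t)$. We shall use three immediate facts.
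\begin{itemize}
\item Every point of $\cut(T)$ is within distance $1$ of a line, and $\hgt(\cut(T))=\max_vN_v(0)$.
\item The lines of $u$ and $v$ agree as long as $u$ and $v$ are in the same cluster. If $u$ and $v$ are separated at time $t$, then the lines branch at height $N_u(0,t)$ or $N_u(0,t)-1$.
\item If $e_v$ is present at time $t$, then the leaf $e_v$ is a descendant of $p_v(t)$, at distance at most $N_v(t)$ from it.
\end{itemize}

The comparison of $N_v$ with $A_v$ comes from \cite[Lemma 1]{BM}. We need it for all vertices and all times at once.

\begin{lemma}\label{L:clock}
For any tree with $n$ vertices, with probability at least $1-c/n$, we have for all $v$ and all $0\le t\le t'\le\infty$
\[
|N_v(t,t')-A_v(t,t')|\le \frac{A_v(t,t')}{\log^2n}+c\log^3n .
\]
\end{lemma}

\begin{proof}
We may assume $n\ge3$. A block $b$ lives for an exponential time with rate $|b|$, which is independent of the edge that it then loses. So, given the cut-tree, the variables $E_b=|b|\times(\text{lifetime of }b)$ are i.i.d.\ standard exponential. By Bernstein's inequality, a sum of $k$ of them differs from $k$ by more than $\sqrt{2kx}+x$ with probability at most $2e^{-x}$.

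There are at most $n^2$ descending paths of blocks. Take $x=3\log n$. With probability at least $1-2/n$, the sum of the $E_b$ along every such path differs from its number of terms $k$ by at most $k/(2\log^2n)+c\log^3n$, and each $E_b$ is at most $c\log n$. Up to two incomplete terms, $A_v(t,t')$ is such a sum with $k=N_v(t,t')$. The claim follows.
\end{proof}

\subsection{A uniform bound}

In this section, $T$ is the uniform tree with an arbitrary degree sequence. The following lemma says that, past the time scale $B/n$, the size of every cluster is governed by its largest degree. Its proof is postponed to Section~\ref{sec:explo}.

\begin{lemma}\label{L:cluster}
Let $1\le s\le n/B$ and $t=sB/n$. With probability at least $1-cs^{-1/2}$, every cluster $C$ at time $t$ contains at most one vertex of degree larger than $Bs^{-1/10}$, and satisfies
\[
\bigl|(e^t-1)|C|-\Delta(C)\bigr|\le cBs^{-1/20}.
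\]
\end{lemma}

\begin{proposition}\label{P}
For every $\eps\in(0,1)$ there is $s_0\ge1$ with the following property. Set $t_0=s_0B/n$ and assume $t_0\le1/2$. With probability at least $1-\eps$, for all $v$ and all $t_0\le t\le t'\le1/2$,
\begin{enumerate}
\item[(a)] $N_v(t,t')\le\Delta_v(t)\log(t'/t)+\eps B$;
\item[(b)] $d_v(\log(1/t)-2)-\eps B\le N_v(t)\le\Delta_v(t)(\log(1/t)+2)+\eps B$;
\item[(c)] $C_v(t)$ contains at most one vertex of degree larger than $2B(nt/B)^{-1/10}$;
\end{enumerate}
and, for all $v$ and all $t\ge t_0$,
\begin{enumerate}
\item[(d)] $N_v(t)\le\Delta_v(t)L+3\Delta+\eps B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $s_0=J^3$, where $J\ge4$ is a large integer, and set $r_j=j^3B/n$ for $j\ge J$. Let $J^*$ be the last index with $r_j\le1$. Since $r_{j+1}<2r_j$, we have $r_{J^*}>1/2$. Note also that $n\ge2J^3$. With probability at least $1-cJ^{-1/2}$, the conclusion of Lemma~\ref{L:clock} holds, and so does that of Lemma~\ref{L:cluster} at all the times $r_J,\dots,r_{J^*}$. We work on this event. Item (c) follows at once, since clusters shrink with time.

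Put $b_j=Bj^{-3/20}$. As $1/r-1/2\le1/(e^r-1)\le1/r$ for $r>0$, every cluster at time $r_j$ satisfies
\begin{equation}\label{eq:size}
\Delta(C)\Bigl(\frac1{r_j}-\frac12\Bigr)-\frac{cb_j}{r_j}\le|C|\le\frac{\Delta(C)+cb_j}{r_j}.
\end{equation}
For $J\le j<J^*$ and $r\in[r_j,r_{j+1}]$, we have $|C_v(r_{j+1})|-1\le m_v(r)\le|C_v(r_j)|$. Using $r_{j+1}/r_j\le1+c/j$ and $\Delta\le B$, we get
\[
\frac{d_v-cb_j}{r}-\frac{d_v}2-1\le m_v(r)\le\frac{\Delta_v(r_j)+cb_j}{r}.
\]
We integrate these bounds. The errors add up to $c\sum_{j\ge J}b_j/j\le cb_J$. In the upper bound on $A_v(t,t')$, the interval $[r_j,r_{j+1}]$ containing $t$ contributes at most $cB/J$, and $\Delta_v(r_j)\le\Delta_v(t)$ on the later ones. Hence
\begin{align*}
A_v(t,t')&\le\Delta_v(t)\log(t'/t)+cb_J &&(t_0\le t\le t'\le r_{J^*}),\\
A_v(t,1/2)&\ge d_v(\log(1/t)-1)-1-cb_J &&(t_0\le t\le1/2).
\end{align*}
In particular these integrals are at most $cB\log n$. By Lemma~\ref{L:clock}, replacing $A_v$ by $N_v$ costs at most $cB/\log n+c\log^3n$. This is less than $\eps B/4$ when $J$ is large, because $n\ge2J^3$ and $B\ge\sqrt{n-1}$. Finally, for $t\le1/2$, \eqref{eq:size} gives
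\[
N_v(r_{J^*})\le|C_v(r_{J^*})|\le2\Delta_v(t)+cb_J .
\]
For $J$ large enough, this proves (a) and (b). Item (d) follows from (b) if $t\le1/2$, and from $N_v(t)\le N_v(1/2)\le3\Delta+\eps B$ if $t>1/2$.
\end{proof}

\subsection{The degrees of a Galton--Watson tree}

Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ with law $\nu$, and let $S_n=Z_1+\dots+Z_n$. By the cycle lemma, the degrees of $\T_n$ listed in uniform random order are distributed as $(Z_1,\dots,Z_n)$ given $S_n=n-1$.

Suppose that $\nu$ is critical and in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL}, applied on the lattice generated by the support of $\nu$, shows that for large $n$
\begin{equation}\label{eq:llt}
\P(S_{n-k}=x)\le c_\nu\,\P(S_n=n-1)\qquad\text{for all $x$ and all }k\le2n/3.
\end{equation}
So an event depending on at most $2n/3$ given coordinates is at most $c_\nu$ times more likely under the conditioned law than under the i.i.d.\ law. This remains true if the coordinates carry marks that are drawn independently, each with a law depending only on its coordinate.

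Let $\Pi_n$ be the point measure with atoms $d_i\log n/(2\sigma\sqrt n)$, where $d$ is the degree sequence of $\T_n$.

\begin{lemma}\label{L:deg}
Assume that $0<\sigma^2<\infty$.
\begin{enumerate}
\item[(i)] In probability, the empirical law of the degrees tends to $\nu$, $B^2/n\to\sigma^2+1$ and $\Delta/\sqrt n\to0$.
\item[(ii)] Along any sequence, if $\Lambda_n((x,\infty))\to\infty$, then $\Pi_n((x,\infty))\to\infty$ in probability. If $\Lambda_n$ converges vaguely on $(0,\infty]$ to a Radon measure $\Lambda$, then $\Pi_n$ converges in distribution on $(0,\infty]$ to a Poisson measure with intensity $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) and the first claim of (ii) are clear for i.i.d.\ variables. They transfer to $\T_n$ by applying \eqref{eq:llt} to each half of the sequence.

For the last claim, take $y_1,\dots,y_r>0$ that are not atoms of $\Lambda$. The expected number of $r$-tuples of distinct vertices whose rescaled degrees exceed $y_1,\dots,y_r$, respectively, is
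\[
n(n-1)\cdots(n-r+1)\sum\nu(k_1)\cdots\nu(k_r)\,\frac{\P(S_{n-r}=n-1-k_1-\dots-k_r)}{\P(S_n=n-1)},
\]
where the sum is over $k_j>2\sigma y_j\sqrt n/\log n$. As the variance is finite, there is $\delta_n\to0$ such that $n\nu((\delta_n\sqrt n,\infty))\to0$. The ratio is bounded by \eqref{eq:llt}. By the local limit theorem, it tends to $1$ uniformly over $k_j\le\delta_n\sqrt n$ in the support of $\nu$. The expectation therefore tends to $\prod_j\Lambda((y_j,\infty])$, and the method of factorial moments concludes the proof.
\end{proof}

\subsection{From samples to the GHP topology}

The next lemma is a version of a standard criterion; see \cite{Al,ALW}.

\begin{lemma}\label{L:GHP}
Let $X_n$ and $X$ be random compact rooted real trees with probability measures. Each has a sequence of marked points, in which the points of even rank are an i.i.d.\ sample from the measure. Let $\cR_n(k)$ and $\cR(k)$ be the subtrees spanned by the root and the first $2k$ marked points. Assume that the matrix of distances between the root and the marked points converges in the sense of finite-dimensional distributions, that $d_{\rm H}(\cR(k),X)\to0$ a.s., and that
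\begin{equation}\label{eq:net}
\lim_{k\to\infty}\limsup_{n\to\infty}\P\bigl(d_{\rm H}(\cR_n(k),X_n)>\eta\bigr)=0\qquad\text{for all }\eta>0.
\end{equation}
Then $X_n\Rightarrow X$ for the GHP topology. This holds jointly with any variable that converges jointly with the matrices.
\end{lemma}

\begin{proof}
Equip $\cR_n(k)$ and $\cR(k)$ with the empirical measure of their $k$ sampled points. These measured trees are continuous functions of finite distance matrices, so $\cR_n(k)\Rightarrow\cR(k)$.

Fix $\eta>0$. This convergence for one large $k$, together with \eqref{eq:net}, gives an integer $M$ such that, for large $n$ and with probability at least $1-\eta$, $X_n$ has a partition into $M$ Borel sets of diameter at most $4\eta$. Given $X_n$, the total variation distance on this partition between the measure and its empirical version has mean at most $\sqrt{M/k}$. Hence \eqref{eq:net} also holds with $d_{\rm GHP}$ in place of $d_{\rm H}$. Likewise $d_{\rm GHP}(\cR(k),X)\to0$ in probability. We conclude by \cite[Theorem 4.2]{Bi}.
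\end{proof}

To check \eqref{eq:net} for cut-trees, we use the following observation. Let $\delta\in(0,1)$. Among the blocks with at least $\delta n/2$ edges, the minimal ones are disjoint, so there are at most $2/\delta$ of them. Hence, outside an event of probability at most $(2/\delta)e^{-k\delta/2}$,
\begin{equation}\label{eq:hit}
\text{every block with at least $\delta n/2$ edges is an ancestor of one of $k$ i.i.d.\ uniform leaves.}
\end{equation}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{sec:proofs}

\subsection{The height and the star}

\begin{proof}[Proof of Theorem \ref{T3}]
The implicit constants depend only on $\eps$. Apply Proposition~\ref{P} with $\eps/2$, and set $s_1=\max(s_0,(2+2L)^{10})$ and $t_1=s_1B/n$. If $t_1>1/2$, then $e^L<2s_1$, so $L=O(1)$ and $n=O(B)$. Both trees then have height $O(B)$, and there is nothing to prove.

Assume that $t_1\le1/2$. The total number of cuts before $t_0$ has mean at most $s_0B$, so it is $O(B)$ with probability at least $1-\eps/2$. Since $\log(1/t_0)=L-\log s_0$, item (b) at time $t_0$ gives $\max_vN_v(0)=\Delta L+O(B)$. This is the first claim.

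Put $D=B+\Delta\log(2+L)$. By (a), every point $p_v(t_1)$ has height $O(D)$. Call $v$ \emph{big} if $d_v>B/(1+L)$. By (c), the big vertices lie in distinct clusters at time $t_1$, so $\Delta_v(t_1)=d_v$ for each of them. By (b), the part $I_v$ of the line of a big vertex $v$ above $p_v(t_1)$ has length $d_vL+O(D)$. For distinct big vertices $v$ and $w$, the distance between a point of $I_v$ and a point of $I_w$ is the sum of their distances to $p_v(t_1)$ and $p_w(t_1)$, up to $O(D)$.

Let $u$ be a vertex that is not big, and let $\theta$ be the first time, not before $t_1$, at which its cluster contains no big vertex. During $[t_1,\theta)$ the line of $u$ follows some $I_v$, and (d) gives $N_u(\theta)=O(B)$. So every point of $\cut(T)$ is within $O(D)$ of the root or of some $I_v$. In $\Star(T)$, the segments of the vertices that are not big have length at most $B$. Matching each $I_v$ with the segment of $v$ thus yields a correspondence with distortion $O(D)$.
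\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Apply Theorem~\ref{T3} given the degrees. If the variance is finite, then $B=O_\P(\sqrt n)$ and $L=\frac12\log n+O_\P(1)$ by Lemma~\ref{L:deg}.

In the second case, choose $a_n=n^{1/\alpha+o(1)}$ with $n\nu([a_n,\infty))\to1$. For i.i.d.\ variables, the sequences $a_n^{-2}\sum_{i\le n}Z_i^2$ and $a_n/\max_{i\le n/2}Z_i$ are tight. By \eqref{eq:llt} applied to each half, $B/a_n$ and $a_n/\Delta_n$ are tight. Hence $B=O_\P(\Delta_n)$ and $L/\log n\to1-1/\alpha$ in probability.
\end{proof}

\subsection{Convergence to the Brownian cut-tree with hairs}

We prove Theorem~\ref{T2}(i). By Lemma~\ref{L:deg} and Skorokhod's representation, it suffices to treat uniform trees $T_n$ with deterministic degree sequences such that the empirical law of the degrees tends to $\nu$ and
\[
\frac{B^2}n\to\sigma^2+1,\qquad \Delta=o(\sqrt n),\qquad\frac{d_i\log n}{2\sigma\sqrt n}\to h_i\quad(i\ge1),
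\]
where $h_i\downarrow0$. We must show that the limit is $(\bT,\cut_h(\bT))$.

Let $u_1,u_2,\dots$ be i.i.d.\ uniform vertices, and set $(w_1,w_2,w_3,w_4,\dots)=(1,u_1,2,u_2,\dots)$. We shall apply Lemma~\ref{L:GHP} with the marked leaves $1^*,e_{u_1},2^*,e_{u_2},\dots$ in $\cut(T_n)$. In $\cut_h(\bT)$, the marked point of rank $2i-1$ is the tip of the $i$th hair, and that of rank $2i$ is $x_{2i}$.

\medskip\noindent\emph{Step 1: the vertices of largest degree are asymptotically uniform points.}
We claim that the distances between the $w_i$ in $\sigma n^{-1/2}T_n$ converge to the distances between the $x_i$ in $\bT$, jointly with the GHP convergence $\sigma n^{-1/2}T_n\Rightarrow\bT$.

For a permutation $\pi$ of the vertices, let $W_\pi(j)=\sum_{i\le j}(d_{\pi(i)}-1)$. If $\pi$ is uniform, then rotating it at the first minimum of $W_\pi$ gives the depth-first order of a uniform tree. Moreover $W_\pi(\lfloor n\,\cdot\rfloor)/(\sigma\sqrt n)$ converges to a Brownian bridge \cite[Theorem 24.1]{Bi}.

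Fix $k$, and let $(I_1,\dots,I_k)$ be a uniform $k$-tuple of distinct positions, independent of $\pi$. Move the vertices $1,\dots,k$ to these positions by $k$ successive transpositions. The resulting permutation $\pi'$ is uniform, and $\sup|W_{\pi'}-W_\pi|\le k\Delta=o(\sqrt n)$. So the walk of a uniform permutation and the positions of $1,\dots,k$ in it converge jointly, after rescaling, to a Brownian bridge and $k$ independent uniform variables. The bridge has a unique minimum, so we may rotate. The depth-first walk and the depth-first ranks of $1,\dots,k$ then converge to a Brownian excursion $\mathbf e$ and $k$ uniform variables, all independent.

Under our assumptions, Broutin and Marckert \cite[Theorem 3]{BrM} show that the depth-first walk and the height process, divided by $\sqrt n$, converge jointly and uniformly to $(\sigma\mathbf e,2\mathbf e/\sigma)$. The height process codes the distances in $T_n$ up to an error of $2$, and the claim follows.

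\medskip\noindent\emph{Step 2: early cuts.}
This step follows the idea of \cite[Lemma 2]{BM}. Let $\tau_n(v,w)$ be $\sqrt n/\sigma$ times the time at which $v$ and $w$ are separated, with $\tau_n(v,v)=\infty$. Given the tree, the joint law of finitely many $\tau_n(w_i,w_j)$ is determined by the rescaled lengths of the unions of the paths between the $w_i$. These lengths are continuous functions of the distance matrix. By Step 1, $(\tau_n(w_i,w_j))\Rightarrow(\tau(x_i,x_j))$, jointly with the trees.

For $s>0$, define
\[
g^s_n(i,j)=\frac1n\sum_u\min\{s,\tau_n(w_i,w_j),\tau_n(w_i,u)\},\qquad
g^s(i,j)=\int_0^{s\wedge\tau(x_i,x_j)}\mu_{x_i}(r)\dd r .
\]
Replacing the average over $u$ by an average over $M$ further sampled vertices produces an error with second moment at most $s^2/M$. The same holds for $g^s(i,j)$, which is the corresponding $\mu$-average. Hence $g_n^s\Rightarrow g^s$, again jointly with the trees.

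Let $t=s\sigma/\sqrt n$. Then $\sigma\sqrt n\,g_n^s(i,j)$ is the integral of $|C_{w_i}(r)|$ from $0$ until time $t$ or the separation of $w_i$ and $w_j$, whichever comes first. By Lemma~\ref{L:clock}, the last common ancestor of $p_{w_i}(t)$ and $p_{w_j}(t)$ has height $\sigma\sqrt n\,(g^s_n(i,j)+o_\P(1))$. This includes the case $i=j$.

\medskip\noindent\emph{Step 3: late cuts.}
Fix $\eps$ and $k$, and take $s$ so large that $t\ge t_0$ for large $n$. Consider the event that the conclusions of Proposition~\ref{P} hold, that $w_1,\dots,w_{2k}$ are in distinct clusters at time $t$, and that $e_{u_1},\dots,e_{u_k}$ are still present at that time. Its probability is at least
\[
1-\eps-\P\Bigl(\max_{i<j\le2k}\tau(x_i,x_j)\ge s\Bigr)-o(1).
\]
On this event, $\Delta_i(t)=d_i$ and $\Delta_{u_i}(t)\le d_{k+1}$ for $i\le k$. Since $\log(1/t)=\frac12\log n+O(1)$ and $\Delta=o(\sqrt n)$, item (b) gives
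\[
\Bigl|\frac{N_i(t)}{\sigma\sqrt n}-h_i\Bigr|\le c_\nu\eps+o(1),\qquad
\frac{N_{u_i}(t)}{\sigma\sqrt n}\le h_{k+1}+c_\nu\eps+o(1).
\]
The leaf $i^*$ is at distance $N_i(t)$ above $p_i(t)$, and $e_{u_i}$ is at distance at most $N_{u_i}(t)$ above $p_{u_i}(t)$. The branch points between the marked leaves are those of Step 2. Now let $n\to\infty$, then $s\to\infty$, so that $g^s\to g$, and finally $\eps\to0$ and $k\to\infty$. We obtain that the rescaled distance matrix of the marked leaves converges to that of the marked points of $\cut_h(\bT)$, jointly with $\sigma n^{-1/2}T_n\Rightarrow\bT$.

\medskip\noindent\emph{Step 4: there are no other long branches.}
Fix $\eps$, put $\delta=\eps/s_0$, and let $k$ be large. We work on the event where Lemma~\ref{L:clock}, Proposition~\ref{P} and \eqref{eq:hit} apply. For a vertex $u>k$, let $\theta$ be the first time at which its cluster has fewer than $\delta n$ vertices and contains none of $1,\dots,k$.

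Just before $\theta$, the block of $u$ either has at least $\delta n/2$ edges or lies on the line of some $i\le k$. In both cases it belongs to $\cR_n(k)$. The rest of the line of $u$ has length $1+N_u(\theta)$. By Lemma~\ref{L:clock} before time $t_0$, and by (d) afterwards,
\[
N_u(\theta)\le\bigl(2\delta nt_0+c\log^3n\bigr)+\bigl(d_{k+1}L+3\Delta+\eps B\bigr)
\le\sigma\sqrt n\,\bigl(h_{k+1}+c_\nu\eps+o(1)\bigr),
\]
uniformly in $u$. This proves \eqref{eq:net}. In the limit tree, $d_{\rm H}(\cR(k),\cut_h(\bT))\to0$, because the sample is dense in $\cut(\bT)$ and $h_i\to0$. Lemma~\ref{L:GHP} completes the proof of Theorem~\ref{T2}(i). \qed

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Suppose that $\Lambda_n((x,\infty))\to\infty$ along a subsequence, for some $x>0$. By Lemma~\ref{L:deg}, the number of vertices $v$ with $d_v>2\sigma x\sqrt n/\log n$ tends to infinity in probability. Given the degrees, apply Proposition~\ref{P} with a small $\eps$ at the time $t=(\log n)^{20}B/n$. Then $\log(1/t)\sim\frac12\log n$, and the threshold in (c) is $2B/\log^2n$.

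With probability at least $1-\eps-o(1)$, these vertices lie in distinct clusters at time $t$, and by (b) each has $N_v(t)\ge x\sigma\sqrt n/2$. Their leaves $v^*$ are then at mutual distances at least $x\sigma\sqrt n$. An unbounded number of such points contradicts tightness.

So $\Lambda_n((x,\infty))$ is bounded for every $x>0$, and $\Lambda_n$ converges vaguely on $(0,\infty]$ along a subsequence. If the limit had an atom at $\infty$, then $\Delta_n\log n/\sqrt n$ would not be tight, by Lemma~\ref{L:deg}. Neither would the rescaled height, by Corollary~\ref{C}. Hence there is no such atom, and $\Lambda_n$ converges in the required sense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
With $k_n=2\sigma x\sqrt n/\log n$, we have
\[
\Lambda_n((x,\infty))=(1+o(1))\,(\sigma x)^{-2}(k_n\log k_n)^2\,\nu((k_n,\infty)).
\]
The admissible values of $n$ eventually form an arithmetic progression, so the ratio of consecutive $k_n$ tends to $1$. Hence (i) is equivalent to $\Lambda_n\to0$. By Theorem~\ref{T2}(i), (i) implies (ii), which implies (iii).

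Assume (iii). By Theorem~\ref{T2}, every sequence has a subsequence along which $\Lambda_n\to\Lambda$, where $\cut_\Lambda(\bT)$ is distributed as a Brownian CRT as a metric space. Branch points are dense in the CRT, whereas the interior of a hair is an open set without branch points. So $\Lambda=0$, and (i) follows.
\end{proof}

\section{Proofs of Lemma \ref{L:cluster} and Theorem \ref{T4}}\label{sec:explo}

\subsection{Clusters as arcs of a random cycle}\label{sec:arcs}

We explore the tree one cluster at a time. This is a fixed-time version of the encoding in Prim order, used for fragmentations of trees by Broutin and Marckert \cite{BrM2} and by Berzunza Ojeda and Holmgren \cite{BH}.

Give each vertex $i$ a row of $d_i$ slots, one for each child, and attach the removal times to the slots, independently of the tree. Fix $t$ and condition on the removal times. Call a slot \emph{open} if its edge is present at time $t$, and let $X_i$ be the number of open slots of $i$.

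Start by visiting the root. At each later step, consider the slots of visited vertices whose occupants have not been visited. Choose the most recently discovered open one, or the most recently discovered closed one if none is open, breaking ties from left to right. Then visit its occupant.

The choice of a slot depends only on the vertices visited so far. So the order of visit defines a bijection from the trees with degree sequence $d$ onto the permutations $\pi$ such that $\sum_{i\le k}(d_{\pi(i)}-1)\ge0$ for all $k<n$; the inverse fills the slots by the same rule. By the cycle lemma, every cyclic order of the vertices has exactly one rotation of this kind. Also, a cluster is finished before the next one is started. We deduce the following facts.
\begin{itemize}
\item The cyclic order of visit is uniform and independent of $(X_i)$. After a uniform rotation, we may treat it as a uniform permutation.
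\item Each cluster $C$ is an arc of this cycle. The sum of the $X_i-1$ equals $-1$ over $C$, and is nonnegative over every proper initial part of $C$.
\end{itemize}

\subsection{Proof of Lemma \ref{L:cluster}}

We may assume that $s$ exceeds a large universal constant. The $X_i$ are independent and binomial with parameters $(d_i,e^{-t})$. Set
\[
a=Bs^{-1/10},\qquad b=Bs^{-1/20},\qquad \ell=\lceil ns^{-9/10}\rceil .
\]
Since $s\le n/B\le2B$, we have $b\ge1$ and $\ell\le2ns^{-9/10}\le n/4$. Call $i$ a \emph{hub} if $d_i>a$. There are at most $B^2/a^2=s^{1/5}$ hubs, and their total degree is at most $B^2/a=Bs^{1/10}$. Let $y_i=X_i\mathbf 1_{\{d_i\le a\}}$ and $\bar y=n^{-1}\sum_iy_i$. We claim that each of the following events fails with probability at most $cs^{-1/2}$.
\begin{enumerate}
\item[(E1)] No arc of length at most $\ell$ contains two hubs.
\item[(E2)] $|X_i-e^{-t}d_i|\le b$ for every hub $i$.
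\item[(E3)] $|\sum_iX_i-(n-1)e^{-t}|\le Bs^{3/4}$.
\item[(E4)] $|\sum_{i\in I}(y_i-\bar y)|\le b$ for every arc $I$ of length at most $\ell$.
\end{enumerate}

For (E1), a union bound over pairs of hubs gives $s^{2/5}\cdot2\ell/(n-1)\le cs^{-1/2}$. For (E2), Chebyshev's inequality gives $Bs^{1/10}/b^2=s^{1/5}/B\le2s^{-4/5}$. For (E3), the variance is at most $nt=sB$, which gives $s^{-1/2}/B$.

For (E4), condition on the $X_i$. Choose $\lceil n/\ell\rceil$ fixed arcs of length $2\ell$ such that every arc of length at most $\ell$ lies in one of them. Along one of these, let $W_k$, $k\le2\ell$, be the partial sums of the $y_i-\bar y$. They arise by sampling without replacement from a centered population, which is bounded by $a$ and has variance at most $B^2/n$. By Hoeffding's comparison \cite[Theorem 4]{Ho}, the exponential moments of $W_{2\ell}$ are at most those obtained with replacement. Since $e^z\le1+z+z^2$ for $|z|\le1$,
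\[
\E\,e^{\pm W_{2\ell}/a}\le\exp\Bigl(\frac{2\ell B^2}{na^2}\Bigr)\le e^4 .
\]
The process $W_k/(n-k)$ is a martingale, and $n-2\ell\ge n/2$. Doob's inequality for the submartingales $\exp\bigl(\pm\frac{n-2\ell}{n-k}W_k/a\bigr)$ gives
\[
\P\Bigl(\max_{k\le2\ell}|W_k|>b/2\Bigr)\le2e^4e^{-b/(4a)}.
\]
So (E4) fails with probability at most $cs\exp(-s^{1/20}/4)\le cs^{-1/2}$.

Assume now that the four events hold. By (E3) and the bound on the total degree of the hubs, $|\bar y-e^{-t}|\le cBs^{3/4}/n$, and hence $\ell|\bar y-e^{-t}|\le cb$. An arc $I$ of length at most $\ell$ either contains exactly one hub, whose degree is $\Delta(I)$, or satisfies $\Delta(I)\le a\le b$. In both cases, (E2) and (E4) give
\begin{equation}\label{eq:arc}
\Bigl|\sum_{i\in I}(X_i-1)-e^{-t}\Delta(I)+(1-e^{-t})|I|\Bigr|\le cb .
\end{equation}

Suppose that some cluster has more than $\ell$ vertices, and apply \eqref{eq:arc} to its first $\ell$ vertices. The sum is nonnegative, and $1-e^{-t}\ge t/2$ since $t\le1$. We get $Bs^{1/10}/2\le t\ell/2\le B+cb$, which is false for large $s$.

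Thus every cluster $C$ has at most $\ell$ vertices, and so contains at most one hub. Apply \eqref{eq:arc} to $I=C$, where the sum is $-1$, and multiply by $e^t\le e$. This proves the lemma. \qed

\subsection{Proof of Theorem \ref{T4}}

We keep the notation of Section~\ref{sec:prelim} for the vertex model. A block $b$ is still hit at rate $|b|$, so Lemma~\ref{L:clock} and \eqref{eq:hit} hold with the same proofs. Section~\ref{sec:arcs} also applies, except that now $X_i=d_i$ with probability $e^{-td_i}$, and $X_i=0$ otherwise. For $\T_n$, the pairs $(d_i,X_i)$ read along the cycle are therefore i.i.d.\ copies of a pair $(Z,X)$, conditioned on $S_n=n-1$.

Set $\rho=1-\E X=\E[Z(1-e^{-tZ})]$. For $z\ge0$ we have $e^z\le1+z+z^2e^z/2$ and $ze^{-z/2}\le1-e^{-z}$. Hence
\[
\E\,e^{tX/2}\le1+\frac t2(1-\rho)+\frac{t^2}8\E\bigl[Z^2e^{-tZ/2}\bigr]\le1+\frac t2(1-\rho)+\frac{t\rho}8,
\]
so that
\begin{equation}\label{eq:mgf}
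\E\,e^{t(X-1)/2}\le e^{-3t\rho/8}.
\end{equation}

The function $U(x)=\E[Z\min(Z,x)]$ is regularly varying with index $2-\alpha$, and $nU(a_n)/a_n^2$ has a finite positive limit; see \cite[Section 8.3]{BGT}. Fix $1<\beta<\gamma<\alpha$, and let $t=s/a_n$ with $1\le s\le a_n$. By Potter's bounds,
\[
t\rho\ge\tfrac12t^2U(1/t)\ge c'_\nu s^\gamma/n
\]
for some $c'_\nu>0$, which also depends on $\gamma$.

Take $\ell=\lceil ns^{-\beta}\rceil$. When $s$ and $n$ are large, $\ell\le2ns^{-\beta}\le n/4$. Place $\lceil n/\ell\rceil$ grid points on the cycle, with gaps at most $\ell$. If a cluster has more than $2\ell$ vertices, then it has a proper initial part that ends at a grid point and has length between $\ell$ and $2\ell$. Reading backwards from this grid point, the partial sum of the $X_i-1$ is nonnegative at some step in $[\ell,2\ell]$. For i.i.d.\ pairs, this has probability at most $e^{-3t\rho\ell/8}$, by \eqref{eq:mgf} and the maximal inequality for nonnegative supermartingales. By \eqref{eq:llt},
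\[
\P\bigl(\text{some cluster at time $s/a_n$ has more than $4ns^{-\beta}$ vertices}\bigr)\le c_\nu s^\beta\exp\bigl(-\tfrac38c'_\nu s^{\gamma-\beta}\bigr).
\]

Fix $\eps>0$, and sum this bound over the values $s=2^j\le a_n$ with $j\ge J$. For $J$ large, the sum is less than $\eps$. Let $t_0=2^J/a_n$, and let $t_*\in(1/2,1]$ be the last of these times. Outside the exceptional event, for all $v$,
\[
A_v(t_0,t_*)\le\frac{4n}{a_n}\sum_{j\ge J}2^{(1-\beta)j},\qquad
N_v(t_*)\le4n(a_n/2)^{-\beta}=o(n/a_n).
\]
Since $\log^3n=o(n/a_n)$, Lemma~\ref{L:clock} shows that, for $J$ and then $n$ large, $\max_vN_v(t_0)\le\eps n/a_n$ with probability at least $1-2\eps$.

We finish as in Step 4, with all the marked leaves sampled uniformly. Take $\delta=\eps2^{-J}$. On the event \eqref{eq:hit}, the line of every vertex stays in $\cR_n(k)$ as long as its cluster has at least $\delta n$ vertices. Its remaining length is at most
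\[
1+2\delta nt_0+c\log^3n+\eps n/a_n=(3\eps+o(1))\,n/a_n .
\]
So \eqref{eq:net} holds for $\frac{a_n}n\cutv(\T_n)$, and Lemma~\ref{L:GHP} gives the first assertion.

In the settings of \cite{Di}, $\frac{a_n}n\T_n$ converges for the GHP topology to a compact tree with fully supported measure \cite{Al,Du}, so it satisfies \eqref{eq:net} too. Joint GP convergence gives the joint convergence of the two distance matrices. Applying Lemma~\ref{L:GHP} to each coordinate in turn gives the second assertion. \qed

\end{document}
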